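# Polynomial-time classical algorithms for interacting bosons at weak coupling and at high temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized classical algorithm that approximates the partition function of weakly interacting bosons in polynomial time. The free Hamiltonian is any positive definite quadratic form. It may contain complex hopping, magnetic fields and pairing terms, and no locality or decay is assumed. The interaction belongs to a class of quartic polynomials that contains the Bose–Hubbard and $\varphi^4$ interactions. The admissible coupling is independent of the number of modes and stays positive as the temperature tends to zero, so that the ground state energy can also be computed. The latter problem becomes NP-hard if the coupling is allowed to be larger by a sufficiently large constant factor. We also give a polynomial-time algorithm for the Bose–Hubbard model with summable hopping and arbitrary repulsion at high temperature, for which only quasi-polynomial algorithms were known. Both algorithms sample a convergent expansion indexed by trees.

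## 1. Introduction

### 1.1. Overview

The thermodynamics of $n$ bosonic modes with Hamiltonian $H$ at inverse temperature $\beta$ is encoded in the partition function
$$Z=\operatorname{Tr}e^{-\beta H}.$$
The standard example is the Bose–Hubbard Hamiltonian
$$H=\sum_{x,y}t_{xy}\,b_x^*b_y+\sum_x\Big(\frac{U_x}{2}N_x(N_x-1)-\mu_xN_x\Big),\qquad N_x=b_x^*b_x, \tag{1.1}$$
where $t$ is Hermitian with zero diagonal and $U_x>0$. We ask when a classical computer can approximate $\log Z$ to within $\varepsilon$ in time polynomial in $n$ and $1/\varepsilon$. For frustrated or complex hopping, the weights in the usual Monte Carlo representations of $Z$ are not positive. This sign problem can be avoided in the presence of certain symmetries [22], but we assume none.

For systems with finite-dimensional local Hilbert spaces, two regimes are known to be tractable: high temperature and weak interaction. For quantum spins, the first was treated by Mann and Helmuth [16], and the second by Bravyi, DiVincenzo and Loss [5] and by Mann and Waite [17]. For weak perturbations of free fermions, a polynomial-time algorithm was found by Chen, Rouzé, Chen, Jiang, Scalet, Zhan, Chan, Ying and Tong [7]. It samples the Taylor series of $\log Z$ in the coupling constant, and applies when the interaction and the free Green function are summable in space.

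For bosons the question has, to our knowledge, remained open in both regimes. At weak coupling, the Taylor series has radius of convergence zero already for a single anharmonic oscillator [4]. It is pointed out in [7] that this obstruction prevents the method used there from applying to bosons. At high temperature, Tong and Kuwahara [21] approximate $\log Z$ for (1.1) to inverse polynomial accuracy in time $e^{O(\log^2n)}$ for power-law hopping, and in time $n^{O(\log\log n)}$ for hopping of finite range. Becker, Rouzé and Salzmann [3] cite the lack of polynomial-time classical algorithms as a reason to look for a quantum advantage in bosonic Gibbs states. The general bound they prove for their quantum algorithm is exponential in $n$.

We show that both regimes are classically tractable. Our main result, Theorem 1.4, concerns weak coupling. Its hypothesis involves only operator norms, so that the modes need not be arranged on a lattice or on a sparse graph. The high-temperature result is Theorem 1.7.

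At weak coupling we replace the Taylor series by the loop vertex expansion of Rivasseau [19] and Magnen and Rivasseau [15], which combines a Hubbard–Stratonovich field with the forest formula of [1, 6]. This expansion was applied to quartic vector models in low dimensions in [8], and to Bose gases by Galanda and Pinamonti [13]. For Bose gases that conserve the particle number, bounds uniform in the auxiliary field appear in the works of Fröhlich, Knowles, Schlein and Sohinger [11] and of Salmhofer [20]. The idea of sampling the terms of a tree expansion is taken from [7].

The new ingredients are a bound on the expansion that needs neither particle number conservation nor spatial decay, a polynomial bound on the time discretization error, and an efficient evaluation of the individual terms. At high temperature we use Ginibre's loop representation [14], for which a cluster expansion was developed in [12], together with a cumulant estimate of Féray, Méliot and Nikeghbali [9].

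*Conventions.* We write $\|\cdot\|$ for the operator norm, $\operatorname{tr}$ for the trace of a matrix, and $\operatorname{Tr}$ for the trace on the many-body Hilbert space. Inputs are rational. An algorithm *approximates* a number if, given $\varepsilon\in(0,1)$, it returns it to within $\varepsilon$ with probability at least $3/4$. Taking medians reduces the failure probability exponentially. The letter $C$ denotes absolute constants.

### 1.2. The Hamiltonian

Let $\xi=(q_1,\dots,q_n,p_1,\dots,p_n)$ be the canonical operators on $L^2(\mathbb R^n)$, so that
$$[\xi_\alpha,\xi_{\alpha'}]=iJ_{\alpha\alpha'},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
For a symmetric $2n\times2n$ matrix $b$ we set $Q(b)=\frac12\,\xi\cdot b\,\xi$. Let $h,a_1,\dots,a_r$ be real symmetric matrices with $h>0$. We consider
$$H=H_0+V,\qquad H_0=Q(h),\qquad V=\frac12\sum_{j=1}^rQ(a_j)^2, \tag{1.2}$$
defined as the Friedrichs extension from the Schwartz space. The operators $Q(a_j)$ need not commute with each other.

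**Assumption 1.1.** There is a real orthogonal projection $P\neq0$ such that every $a_j$ satisfies $a_j=Pa_jP$ and commutes with $PJP$.

The assumption holds with $P=1$ if the $Q(a_j)$ conserve the particle number. It holds with $P$ the projection onto the positions if $V$ is a function of $q$ alone. It places no restriction on $h$.

### 1.3. The effective coupling

Let $g$ be the largest number such that $h\geq gP$, and set
$$\kappa=\|h^{-1/2}PJh^{1/2}\|,\qquad K=2\kappa+\frac1{\beta g}.$$
We always have $\kappa^2\leq\|h\|\|h^{-1}\|$. We measure the interaction by the norm of its Hartree map:
$$\Phi(Y)=\sum_ja_j\operatorname{tr}(a_jY),\qquad u=\sup\big\{\|\Phi(Y)\|:Y\in\mathbb C^{2n\times2n},\ \|Y\|\leq1\big\}.$$
The *effective coupling* is
$$\lambda=\frac{uK}{g}=\frac ug\Big(2\kappa+\frac1{\beta g}\Big). \tag{1.3}$$

**Example 1.2.** Consider (1.1) with $U_x=U$, and let $\Delta>U$ be the lowest eigenvalue of $t-\operatorname{diag}(\mu_x)$. Let $e_x$ be the projection onto $(q_x,p_x)$, so that $Q(e_x)=N_x+\frac12$. Up to an additive constant, $H$ has the form (1.2) with $a_x=\sqrt U\,e_x$, and
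$$P=1,\qquad g=\Delta-U,\qquad\kappa=1,\qquad u=2U.$$
Thus $\lambda$ depends on the hopping only through $\Delta$. One may add pairing terms to $H_0$, in which case $\kappa^2\leq\|h\|/g$. For an interaction $\frac12\sum v_{xy}Q(e_x)Q(e_y)$ with a real positive semidefinite matrix $v$, one has $u\leq2\max_x\sum_y|v_{xy}|$.

**Example 1.3.** Let
$$H=\frac12|p-Bq|^2+\frac12\,q\cdot Aq+\frac U8\sum_xq_x^4,$$
where $B$ is any real matrix and $A\geq M^2>0$. With $P$ the projection onto the positions, we have $g\geq M^2$, $\kappa\leq1/M$ and $u=U$. Hence $\lambda\leq2U/M^3+U/(\beta M^4)$, whatever the norms of $A$ and $B$. The two-component version has $u=2U$ and contains the complex lattice $\varphi^4$ model at nonzero chemical potential.

### 1.4. Results

The *size* of an instance of (1.2) is
$$\mathsf s=n+r+\beta+\beta^{-1}+\|h\|+\|h^{-1}\|+\max_j\|a_j\|+\varepsilon^{-1}+(\text{length of the input}).$$

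**Theorem 1.4** (Weak coupling). *There is a randomized classical algorithm that approximates $\log Z$ in time polynomial in $\mathsf s$, for all Hamiltonians (1.2) and all $\beta>0$ such that Assumption 1.1 holds and $\lambda\leq1/12$.*

The algorithm does not need to be given $P$, $g$, $\kappa$ or $u$.

**Corollary 1.5.** *Let Assumption 1.1 hold.*

1. *If $2u\kappa/g\leq1/13$, the ground state energy of $H$ can be approximated in time polynomial in $\mathsf s$ (evaluated at $\beta=1$).*
2. *If $\lambda\leq1/13$, the thermal expectation of $Q(b)$ can be approximated in time polynomial in $\mathsf s$, for every real symmetric $b$ with $\|b\|\leq1$.*

We have not optimized the constants. They cannot, however, be made arbitrarily large unless $\mathrm{NP}\subset\mathrm{BPP}$.

**Proposition 1.6.** *There is a constant $C$ such that computing the ground state energy of (1.2) to within $1$ is NP-hard for instances of polynomial size that satisfy Assumption 1.1 and $2u\kappa/g\leq C$.*

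In our second theorem the repulsion need not be weak, and the one-body part of $H$ need not be positive.

**Theorem 1.7** (High temperature). *Consider (1.1), and set $t_x=\sum_y|t_{xy}|$. Suppose that*
$$\beta\,\max_x\,\max\Big\{U_x,\ \frac{\mu_x^2}{U_x},\ \frac{t_x^2}{U_x}\Big\}\leq10^{-8}. \tag{1.4}$$
*Then a randomized classical algorithm approximates $\log Z$ in time polynomial in $n$, $1/\varepsilon$, $\max_x(\beta U_x)^{-1}$ and the length of the input.*

In the models of [21], the hopping decays with a power larger than the dimension, $\mu_x$ is bounded, and $U_x$ is bounded above and away from zero. Condition (1.4) then holds above a temperature that is independent of $n$. Note that our algorithm is randomized, whereas the quasi-polynomial algorithm of [21] is deterministic.

### 1.5. Strategy of proof

For a short time $\delta$, the operator $e^{-\delta V}$ is close to the Gaussian average of the unitaries $e^{-iQ(\sigma\cdot a)}$. This represents $Z$, up to a small error, as the average of traces $\mathcal Z(\sigma)$ of products of Gaussian operators. Each trace can be computed, but the average may be exponentially smaller than a typical $|\mathcal Z(\sigma)|$. We therefore write $\mathcal Z(\sigma)=\mathcal Z(0)e^{f(\sigma)}$ and compute the cumulants of $f$, which are sums over trees of products of derivatives of $f$.

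These derivatives are expressed by the Green function of a first-order differential operator in imaginary time. The field $\sigma$ enters only its anti-Hermitian part, which gives an $L^2$ estimate independent of $\sigma$. The trees also involve the Green function at equal times, and so we need a pointwise estimate as well. This is where Assumption 1.1 is used: it guarantees that the field, however large, does not change the length of $P\psi$ for a solution $\psi$.

We then bound a tree starting from its leaves. Each subtree acts on its parent as a one-body potential, which we estimate in operator norm. At no point do we sum absolute values over modes, and this is why no spatial decay is required. The trees with $k$ vertices contribute at most $2^{-k}$ times a polynomial, so that only polynomially many trees matter.

At high temperature, we give the particles an artificial mass $\sqrt{U_x/\beta}$ and sum exactly over all loops that do not jump. The remaining loops are rare and have bounded weights, and their cumulants are again controlled by trees.

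### 1.6. Organization of the paper

Theorem 1.4 is proved in Section 2, except for the estimate of the discretization error, which occupies Section 3. Corollary 1.5 and Proposition 1.6 are proved in Section 4, and Theorem 1.7 in Section 5. Appendix A contains two elementary lemmas on series indexed by trees.

## 2. The weak-coupling problem

In Sections 2–4, $\mathsf p$ stands for a quantity bounded by $\mathsf s^C$, which may change from one occurrence to the next. We set $\gamma=\|h^{-1}\|^{-1}$ and $\mathcal N=Q(1)$, so that $H\geq H_0\geq\gamma\mathcal N$. Note that $g$, $g^{-1}$, $K$ and $u$ are at most $\mathsf p$. Using the vacuum as a trial state, and $H\geq\gamma\mathcal N$, we find
$$\inf\operatorname{spec}H\leq\mathsf p,\qquad e^{-\mathsf p}\leq Z\leq\operatorname{Tr}e^{-\beta H/2}\leq\operatorname{Tr}e^{-\beta H_0/2}\leq e^{\mathsf p}. \tag{2.1}$$

### 2.1. Preparations

Let $m$ be a positive integer, $\tau=\beta/m$ and $\delta=\tau/2$. Let $\sigma\in\mathbb R^r$ be a centred Gaussian vector with covariance $\delta\cdot1$, write $\sigma\cdot a=\sum_j\sigma_ja_j$, and define
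$$R=\mathbb E\,e^{-iQ(\sigma\cdot a)}=\mathbb E\cos Q(\sigma\cdot a),\qquad T_\tau=e^{-\tau H_0/2}R^2e^{-\tau H_0/2}.$$

**Proposition 2.1.** *If $m\geq\mathsf s^C$ for a large enough $C$, then $|\log\operatorname{Tr}T_\tau^m-\log Z|\leq\varepsilon/2$.*

The proof is given in Section 3. We fix such an $m$ of polynomial size, so large that
$$\tau\beta g^2K^2\leq1. \tag{2.2}$$
Since $\beta gK\geq1$, this implies $\tau gK\leq1$.

We encode $T_\tau^m$ on a circle made of $m$ blocks. Each block consists of a *free interval* of length $\tau$, followed by two *field intervals* of length $1$. Let $\mathcal F$ be the union of the free intervals, and $\mathcal I$ the union of the field intervals $I_1,\dots,I_{2m}$. We equip $\mathcal I$ with the measure $d\nu=\delta\,ds$, whose total mass is $\beta$.

From now on $\sigma=(\sigma_1,\dots,\sigma_{2m})\in\mathbb R^{2mr}$. Set
$$b(s)=h\quad\text{on }\mathcal F,\qquad b(s)=i\,\sigma_l\cdot a\quad\text{on }I_l .$$
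Let $\mathcal U_t$ be the ordered exponential of $-Q(b(s))$ taken once around the circle, starting at $t$, with later times to the left. Its trace $\mathcal Z(\sigma)$ does not depend on $t$. For Gaussian $\sigma$ with covariance $\delta\cdot1$,
$$\operatorname{Tr}T_\tau^m=\mathbb E\,\mathcal Z(\sigma). \tag{2.3}$$
Since the field intervals contribute unitaries, Hölder's inequality for Schatten norms gives
$$|\mathcal Z(\sigma)|\leq\mathcal Z(0)=\prod_{x=1}^n\big(2\sinh(\beta\omega_x/2)\big)^{-1}, \tag{2.4}$$
where $\pm\omega_x$, with $\omega_x\geq\gamma$, are the eigenvalues of $iJh$.

The operator $e^{-\tau H_0}$ has a Schwartz kernel, and $e^{-iQ(\sigma_l\cdot a)}$ acts on the Schwartz space with smooth dependence on $\sigma_l$. Hence the traces below are smooth in $\sigma$, and cyclicity and Duhamel's formula apply. From $[Q(b),\xi]=-iJb\,\xi$ we obtain, for $t\geq0$ and for each of the above values of $b$,
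$$\xi\,e^{-tQ(b)}=e^{-tQ(b)}\,e^{-itJb}\xi. \tag{2.5}$$

### 2.2. The Green function

Consider the operator
$$\mathcal D=iJ\partial_s+b(s)$$
on $\mathbb C^{2n}$-valued functions on the circle. Since $iJ\partial_s$ and $i\,\sigma_l\cdot a$ are anti-Hermitian, every absolutely continuous $\psi$ satisfies
$$\mathcal E(\psi):=\int_{\mathcal F}\langle\psi,h\psi\rangle\,ds=\operatorname{Re}\oint\langle\psi,\mathcal D\psi\rangle\,ds. \tag{2.6}$$
A periodic solution of $\mathcal D\psi=0$ therefore vanishes on $\mathcal F$, and hence everywhere. So $1-S_t$ is invertible, where $S_t$ is the monodromy of $\psi'=-iJb\psi$ based at $t$.

It follows that $\mathcal D^{-1}$ has a kernel $G(s,t)$. This kernel is smooth in $\sigma$, continuous off the diagonal, and satisfies
$$G(t+,t)=(1-S_t)^{-1}iJ,\qquad G(t+,t)-G(t-,t)=iJ. \tag{2.7}$$
Moreover $G(s,t)=G(t,s)^{\mathsf T}$, because $\mathcal D$ is symmetric for the bilinear pairing.

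Let $X_1,\dots,X_c$ be bounded matrix-valued functions on $\mathcal I$ with $X_i=PX_iP$. For $t\in\mathcal I$ define the *chain*
$$\mathcal C_t(X_1,\dots,X_c)=\int_{\mathcal I^c}PG(t,s_1)X_1(s_1)G(s_1,s_2)\cdots X_c(s_c)G(s_c,t)P\ \prod_id\nu(s_i).$$
For $c=0$ this is understood as $PG(t+,t)P$. The following is our basic estimate.

**Proposition 2.2.** *For all real $\sigma$, all $t\in\mathcal I$ and all $c\geq0$,*
$$\|\mathcal C_t(X_1,\dots,X_c)\|\leq K\Big(\frac3g\Big)^c\prod_{i=1}^c\|X_i\|_\infty .$$

*Proof.* Let $\mathcal D\psi=\phi$, where $\phi=P\phi$ is integrable and supported in $\mathcal I$. Write $y=|P\psi|^2$, $Y=\sup y$ and $\|\phi\|_1=\int|\phi|\,ds$. By (2.6),
$$\mathcal E(\psi)\leq\sqrt Y\,\|\phi\|_1 .$$

We first estimate the variation of $y$. On $\mathcal F$ we have $\psi'=-iJh\psi$, so that
$$|y'|\leq2|\langle\psi,PJh\psi\rangle|\leq2\kappa\langle\psi,h\psi\rangle .$$
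On $I_l$ we have
$$P\psi'=(PJP)(\sigma_l\cdot a)P\psi+iPJP\phi .$$
By Assumption 1.1, the matrix $(PJP)(\sigma_l\cdot a)$ is real and antisymmetric, so it does not contribute to $y'$. The normal matrix $PJP$ has the same spectral radius as $PJ$, and hence as $h^{-1/2}PJh^{1/2}$. Thus $\|PJP\|\leq\kappa$, and $|y'|\leq2\kappa\sqrt Y|\phi|$ on $\mathcal I$. Altogether,
$$\oint|y'|\,ds\leq4\kappa\sqrt Y\,\|\phi\|_1 .$$

Since $\int_{\mathcal F}y\,ds\leq\mathcal E(\psi)/g$, we have $\min y\leq\mathcal E(\psi)/(\beta g)$. On a circle, $Y\leq\min y+\frac12\oint|y'|$. We conclude that
$$\sqrt Y\leq K\|\phi\|_1,\qquad\mathcal E(\psi)\leq K\|\phi\|_1^2,\qquad\oint|y'|\,ds\leq2K^2\|\phi\|_1^2. \tag{2.8}$$

In each block, the field intervals have $\nu$-mass $\tau$, which equals the length of the free interval. The averages of $y$ over these two parts differ by at most the variation of $y$ on the block. Writing $\|\cdot\|_2$ for the norm of $L^2(\mathcal I,\nu)$, we get
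$$\|P\psi\|_2^2\leq\frac{\mathcal E(\psi)}g+2\tau K^2\|\phi\|_1^2. \tag{2.9}$$

We apply these estimates to two kinds of sources. First, let $\phi$ tend to a point mass at $t$ times a unit vector $e=Pe$. Then (2.8) gives $\|PG(t+,t)P\|\leq K$, which is the case $c=0$. Moreover, (2.8), (2.9) and $\tau gK\leq1$ give
$$\|PG(\cdot,t)e\|_2^2\leq3K/g. \tag{2.10}$$

Second, let $\phi=\delta w$ with $w=Pw\in L^2(\mathcal I,\nu)$. Then $\|\phi\|_1\leq\sqrt\beta\,\|w\|_2$, and $\mathcal E(\psi)\leq\|P\psi\|_2\|w\|_2$ by (2.6). From (2.9) and (2.2),
$$\|P\psi\|_2^2\leq g^{-1}\|P\psi\|_2\|w\|_2+2g^{-2}\|w\|_2^2 .$$
Hence the kernel $PG(s,t)P$ defines an operator of norm at most $2/g$ on $L^2(\mathcal I,\nu)$.

For $c\geq1$, we estimate a matrix element of the chain by Cauchy–Schwarz. We use (2.10) and the symmetry of $G$ for the two outer kernels, and the operator bound for the $c-1$ inner ones. The result is $(3K/g)(2/g)^{c-1}\prod_i\|X_i\|_\infty$, which proves the claim. $\square$

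### 2.3. The tree terms I: expansion

Write $\partial_{lj}=\partial/\partial\sigma_{lj}$. For $M\in\mathbb C^{2mr}$, set
$$\partial_M=\delta\sum_{l,j}M_{lj}\partial_{lj},\qquad X[M](s)=\sum_jM_{lj}a_j\quad(s\in I_l).$$

**Lemma 2.3.** *We have $\mathcal Z(\sigma)=\mathcal Z(0)e^{f(\sigma)}$ for a smooth function $f$ with $f(0)=0$. For all $c\geq0$,*
$$\partial_{lj}\partial_{M_1}\cdots\partial_{M_c}f=\frac{(-i)^{c+1}}2\sum_{\pi}\int_{I_l}\operatorname{tr}\Big(a_j\,\mathcal C_t\big(X[M_{\pi(1)}],\dots,X[M_{\pi(c)}]\big)\Big)dt, \tag{2.11}$$
*where $\pi$ runs over the permutations of $\{1,\dots,c\}$. Moreover, $e^{2f}\det(1-S_t)$ does not depend on $\sigma$.*

*Proof.* Let $\Gamma_{\alpha\alpha'}=\operatorname{Tr}(\mathcal U_t\xi_\alpha\xi_{\alpha'})$. By (2.5), $\xi\,\mathcal U_t=\mathcal U_tS_t\xi$, so cyclicity of the trace gives $\Gamma^{\mathsf T}=S_t\Gamma$. The commutation relations give $\Gamma-\Gamma^{\mathsf T}=iJ\mathcal Z$. By (2.7), $\Gamma=\mathcal Z\,G(t+,t)$. Duhamel's formula now yields
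$$\partial_{lj}\mathcal Z=-i\int_{I_l}\operatorname{Tr}\big(\mathcal U_tQ(a_j)\big)dt=-\frac i2\,\mathcal Z\int_{I_l}\operatorname{tr}\big(a_jG(t+,t)\big)dt .$$
Along a ray from the origin this is a linear differential equation with continuous coefficient, and $\mathcal Z(0)>0$. Hence $\mathcal Z$ has no zeros, and (2.11) holds for $c=0$. The general case follows by repeated use of the resolvent identity
$$\partial_MG(s,t)=-i\int_{\mathcal I}G(s,s')X[M](s')G(s',t)\,d\nu(s').$$

Finally, the generator of $S_t$ on $I_l$ is $J\,\sigma_l\cdot a$, so that
$$\partial_{lj}\log\det(1-S_t)=-\int_{I_l}\operatorname{tr}\big((1-S_s)^{-1}S_sJa_j\big)ds=i\int_{I_l}\operatorname{tr}\big(a_jG(s-,s)\big)ds .$$
This equals $-2\partial_{lj}f$, because $\operatorname{tr}(a_jJ)=0$. $\square$

By Proposition 2.2, every derivative of $f$ of positive order is bounded. For a tree $T$ with $k$ vertices, each vertex $v$ carrying its own field $\sigma^v\in\mathbb R^{2mr}$, define
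$$A_T=\Big(\prod_{vw\in T}\delta\,\nabla_{\sigma^v}\cdot\nabla_{\sigma^w}\Big)\prod_vf(\sigma^v).$$

We choose the fields randomly as follows. Attach independent uniform variables $\theta_e\in[0,1]$ to the edges. Let $W_{vw}$ be the minimum of $\theta_e$ along the path from $v$ to $w$, with $W_{vv}=1$. The matrix $W$ is positive semidefinite. Given $\theta$, let $(\sigma^v)$ be centred Gaussian with covariance $\delta\,W\otimes1$. We denote the resulting expectation by $\mathbb E_T$.

We use the connected form of the Brydges–Kennedy–Abdesselam–Rivasseau formula [1, 6], as in [15]. It states that, for a smooth $f$ whose derivatives of positive order are bounded, the $k$-th cumulant of $f(\sigma)$ is
$$\operatorname{cum}_k(f)=\sum_{T\text{ tree on }\{1,\dots,k\}}\mathbb E_TA_T . \tag{2.12}$$

### 2.4. The tree terms II: upper bound

Choose a root of $T$, and let $c_v$ be the number of children of $v$.

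**Proposition 2.4.** *For $k\geq2$ and all real fields $(\sigma^v)$,*
$$|A_T|\leq n\beta gK\Big(\frac{3\lambda}2\Big)^{k-1}\prod_vc_v!\,.$$

*Proof.* Starting from the leaves, assign to each vertex $v$ other than the root the vector
$$M_v=\nabla\,\partial_{M_{w_1}}\cdots\partial_{M_{w_c}}f(\sigma^v), \tag{2.13}$$
where $w_1,\dots,w_c$ are the children of $v$. If $v$ is the root, then
$$A_T=\partial_{M_{w_1}}\cdots\partial_{M_{w_c}}f(\sigma^v). \tag{2.14}$$

By (2.11), the value of $X[M_v]$ on $I_l$ is $\frac12(-i)^{c_v+1}\Phi(Y_l)$, where $Y_l$ is a sum of $c_v!$ chains averaged over $I_l$. Proposition 2.2 gives
$$\|X[M_v]\|_\infty\leq\frac{uK}2\,c_v!\,\Big(\frac3g\Big)^{c_v}\prod_i\|X[M_{w_i}]\|_\infty .$$

At the root we apply (2.11) to the children $w_2,\dots,w_c$ and contract with $\delta M_{w_1}$. This produces the trace of $X[M_{w_1}](t)$ times a sum of $(c-1)!$ chains, integrated against $\nu$. Since the matrices have dimension $2n$ and $\nu$ has mass $\beta$,
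$$|A_T|\leq n\beta K\,(c-1)!\,\Big(\frac3g\Big)^{c-1}\prod_i\|X[M_{w_i}]\|_\infty .$$
We combine these bounds, using $\sum_vc_v=k-1$, and obtain
$$|A_T|\leq n\beta K\,(uK/2)^{k-1}(3/g)^{k-2}\prod_vc_v!\,.$$
The claim follows from (1.3). $\square$

### 2.5. The tree terms III: evaluation

**Lemma 2.5.** *For $2\leq k=O(\log\mathsf s)$, the random variable $A_T$ can be sampled under $\mathbb E_T$ in polynomial time, up to an exponentially small error in $L^2$.*

*Proof.* The fields are obtained by applying $W^{1/2}$ to independent Gaussians. By (2.13) and (2.14), we then have to evaluate at most $2mrk$ mixed directional derivatives of $f$, each of order $d\leq k$.

By Lemma 2.3, these are derivatives of $-\frac12\log\det(1-S(\sigma))$, where $S(\sigma)$ is an ordered product of the matrices $e^{-i\tau Jh}$ and $e^{J\sigma_l\cdot a}$. The derivative in the unit directions $v_1,\dots,v_d$ is the coefficient of $z_1\cdots z_d$ obtained by substituting $\sigma+\sum_iz_iv_i$ for $\sigma$ in the algebra $\mathbb C[z_1,\dots,z_d]/(z_1^2,\dots,z_d^2)$. This algebra has dimension $2^d$. Write $1-S=X+X'$, where $X$ is the constant term. Then
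$$\log\det(X+X')-\log\det X=\sum_{j=1}^d\frac{(-1)^{j-1}}j\operatorname{tr}\big((X^{-1}X')^j\big).$$
The evaluation thus takes $\mathsf p\,C^k$ arithmetic operations, the exponentials being computed from their Taylor series.

It remains to check that polynomially many digits suffice. Outside an event of exponentially small probability we have $|\sigma^v|\leq\mathsf p$, and then all partial products forming $S$ have norm at most $e^{\mathsf p}$. By Lemma 2.3 and (2.4),
$$|\det(1-S(\sigma))|\geq|\det(1-S(0))|=\mathcal Z(0)^{-2}\geq e^{-\mathsf p},$$
so that $\|X^{-1}\|\leq e^{\mathsf p}$. Finally, $A_T$ and its gradient are bounded by $e^{\mathsf p}$, by (2.11) and Proposition 2.2. Rounding errors in the arithmetic and in the sampling are therefore amplified by at most $e^{\mathsf p}$. $\square$

### 2.6. Proof of Theorem 1.4

Let $\mathcal T_k$ be the set of rooted plane trees with $k$ vertices. For $T\in\mathcal T_k$ with $k\geq2$, set
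$$X_T=\frac{A_T}{k\prod_vc_v!},$$
with the fields distributed according to $\mathbb E_T$. For the tree with one vertex, set $X_T=\sigma\cdot\nabla f(\theta\sigma)$ with $\theta$ uniform in $[0,1]$. This variable has mean $\mathbb Ef(\sigma)$ and $L^2$-norm at most $\mathsf p$, and it is sampled as in Lemma 2.5.

By (2.12) and Lemma A.1,
$$\frac{\operatorname{cum}_k(f)}{k!}=\sum_{T\in\mathcal T_k}\mathbb EX_T .$$
Since $3\lambda/2\leq1/8$, Proposition 2.4 gives $\|X_T\|_{L^2}\leq\mathsf p\,8^{-k}$, with $\mathsf p$ independent of $k$. As $|\mathcal T_k|\leq4^{k-1}$, the series $\sum_kz^k\operatorname{cum}_k(f)/k!$ converges for $|z|<2$.

The function $\mathbb Ee^{zf}$ is entire, because $f$ is Lipschitz. It agrees with the exponential of this series near $z=0$, and hence for $|z|<2$. Setting $z=1$ and recalling (2.3), we find
$$\log\operatorname{Tr}T_\tau^m=\log\mathcal Z(0)+\operatorname{Re}\sum_{k\geq1}\sum_{T\in\mathcal T_k}\mathbb EX_T .$$
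The first term is given by (2.4). The second can be approximated in polynomial time by Lemmas 2.5 and A.2. Together with Proposition 2.1, this proves the theorem. $\square$

## 3. The discretization error

In this section we prove Proposition 2.1. Neither Assumption 1.1 nor the smallness of $\lambda$ is used. Set $H_\tau=(1-T_\tau)/\tau$. Since $R$ is a self-adjoint contraction,
$$0\leq T_\tau\leq e^{-\tau H_0}. \tag{3.1}$$
Let $\mathcal H_*$ be the completion of the Schwartz space in the norm
$$\|\phi\|_*^2=\sum_{\alpha_1,\dots,\alpha_8}\|\xi_{\alpha_1}\cdots\xi_{\alpha_8}\phi\|^2 .$$
Because $\sum_\alpha\xi_\alpha^2\geq1$, every monomial in $\xi$ of degree at most $8$ is a contraction from $\mathcal H_*$ to $L^2$. In particular, $\mathcal H_*$ lies in the domain of $H$.

**Lemma 3.1.** *There is a $b_0\leq\mathsf p$ such that, for $\tau\leq\mathsf s^{-C}$ and $\phi\in\mathcal H_*$,*
$$\|(H_\tau-H)\phi\|\leq\mathsf p\,\tau\|\phi\|_*,\qquad\|T_\tau\phi\|_*\leq(1+b_0\tau)\|\phi\|_* .$$

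*Proof.* Write $T_\tau=F_1F_2F_3F_4$ with $F_1=F_4=e^{-\tau H_0/2}$ and $F_2=F_3=R$. Set $L_1=L_4=H_0/2$ and $L_2=L_3=V/2$. We have $\frac12\mathbb E\,Q(\sigma\cdot a)^2=\tau V/2$. The Taylor bounds for $\cos x$, and for $e^{-x}$ on $x\geq0$, therefore give
$$\|(F_i-1+\tau L_i)\phi\|\leq\mathsf p\,\tau^2\|\phi\|_*,\qquad\|(F_j-1)L_i\phi\|\leq\mathsf p\,\tau\|\phi\|_* ,$$
since only polynomials in $\xi$ of degree at most $8$ occur. The first claim follows from $T_\tau-1=\sum_iF_1\cdots F_{i-1}(F_i-1)$, as all $F_j$ are contractions.

For the second claim, let $\Psi$ be the vector with components $\xi_{\alpha_1}\cdots\xi_{\alpha_8}\phi$. By (2.5),
$$\|F_1\phi\|_*\leq e^{4\tau\|h\|}\|\phi\|_*,\qquad\|e^{-iQ(\sigma\cdot a)}\phi\|_*=\|(e^{J\sigma\cdot a})^{\otimes8}\Psi\|.$$
Here $(e^{J\sigma\cdot a})^{\otimes8}=e^Y$, where $Y$ is linear in $\sigma$ and $\|Y\|\leq8\|\sigma\cdot a\|$. The linear term of $e^{Y^*}e^Y$ has mean zero, so that
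$$\|R\phi\|_*^2\leq\mathbb E\|e^Y\Psi\|^2\leq\mathbb E\big(e^{2\|Y\|}-2\|Y\|\big)\|\phi\|_*^2\leq(1+\mathsf p\,\tau)\|\phi\|_*^2 .\qquad\square$$

**Lemma 3.2.** *Let $z=b_0+1$. For $\tau\leq\mathsf s^{-C}$ we have $\|(z+H)^{-1}-(z+H_\tau)^{-1}\|\leq\mathsf p\,\tau^{1/9}$.*

*Proof.* By Lemma 3.1 and a Neumann series, $(z+H_\tau)^{-1}=\tau(1+z\tau-T_\tau)^{-1}$ is a contraction on $\mathcal H_*$. The difference of the resolvents equals $(z+H)^{-1}(H_\tau-H)(z+H_\tau)^{-1}$ on $\mathcal H_*$, and so it has norm at most $\mathsf p\,\tau$ as a map from $\mathcal H_*$ to $L^2$.

Let $\Pi$ be the spectral projection onto $\mathcal N\leq\rho$, where $\rho\geq1$. Since $\sum_\alpha\xi_\alpha^2=2\mathcal N$ and each $\xi_\alpha$ raises $\mathcal N$ by at most one, $\|\Pi\phi\|_*\leq C\rho^4\|\phi\|$.

Next, (3.1) and $1-e^{-x}\geq x/(1+x)$ imply $H_\tau\geq(\tau+H_0^{-1})^{-1}$. Hence both resolvents are bounded above by $\tau+(\gamma\mathcal N)^{-1}$. They also lie between $0$ and $1$, so each has norm at most $(\tau+(\gamma\rho)^{-1})^{1/2}$ on the range of $1-\Pi$.

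The norm to be estimated is thus at most $\mathsf p\,\tau\rho^4+2(\tau+(\gamma\rho)^{-1})^{1/2}$. We choose $\rho=\tau^{-2/9}$. $\square$

*Proof of Proposition 2.1.* Let $E_k$ and $E_k^0$ be the eigenvalues of $H$ and $H_0$ in increasing order. Let $e^{-\tau\tilde E_k}$ be the eigenvalues of $T_\tau$ in decreasing order, so that $\operatorname{Tr}T_\tau^m=\sum_ke^{-\beta\tilde E_k}$. By the min–max principle and (3.1), both $E_k$ and $\tilde E_k$ are at least $E_k^0$.

The corresponding eigenvalue of $H_\tau$ is $(1-e^{-\tau\tilde E_k})/\tau$. Its reciprocal lies between $1/\tilde E_k$ and $\tau+1/\tilde E_k$. Lemma 3.2 and the min–max principle therefore give
$$\big|(z+E_k)^{-1}-(z+\tilde E_k)^{-1}\big|\leq\mathsf p\,\tau^{1/9}\qquad\text{for all }k. \tag{3.2}$$

The indices with $\min(E_k,\tilde E_k)>\Lambda$ contribute at most $e^{-\beta\Lambda/2}\operatorname{Tr}e^{-\beta H_0/2}$ to each of the two traces. By (2.1), this is at most $\varepsilon Z/16$ for some $\Lambda\leq\mathsf p$. For the other indices, (3.2) yields $\beta|E_k-\tilde E_k|\leq\varepsilon/4$ as soon as $\tau\leq\mathsf s^{-C}$ with $C$ large. The claim follows. $\square$

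## 4. Ground states and observables

*Proof of Corollary 1.5.* (1) Let $E$ be the ground state energy. For $\beta\geq1$, the bounds (2.1) at inverse temperature $1$ give
$$e^{-\beta E}\leq Z\leq e^{-(\beta-1)E}\operatorname{Tr}e^{-H}\leq e^{-\beta E+\mathsf p},$$
with $\mathsf p$ independent of $\beta$. We may therefore choose $\beta$ of polynomial size such that $|E+\beta^{-1}\log Z|\leq\varepsilon/2$ and $u/(\beta g^2)\leq1/156$. Then $\lambda\leq1/12$, and Theorem 1.4 applies.

(2) Let $Z(s)$ be the partition function with $h$ replaced by $h+sb$, where $|s|\leq\gamma/2$. Note that $\pm Q(b)\leq H/\gamma$. Compressing $H+sQ(b)$ to the finite-dimensional space $\mathcal N\leq\rho$ gives entire functions $Z_\rho(s)$. For real $s$, they increase to $Z(s)$ as $\rho\to\infty$. The Trotter formula and Hölder's inequality, combined as in [10, Section 2.7], give $|Z_\rho(s)|\leq Z_\rho(\operatorname{Re}s)$. By Vitali's theorem $Z(s)$ extends analytically, with
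$$|Z(s)|\leq\operatorname{Tr}e^{-\beta(1-|s|/\gamma)H}\leq Z(0)^{1-2|s|/\gamma}\big(\operatorname{Tr}e^{-\beta H/2}\big)^{2|s|/\gamma}.$$
By (2.1), this is at most $2Z(0)$ on a disc of radius $\mathsf s^{-C}$.

Jensen's inequality gives $Z(s)\geq Z(0)e^{-\beta s\langle Q(b)\rangle}$ for real $s$ of either sign, where $\langle\cdot\rangle$ is the thermal expectation. Hence $Z'(0)=-\beta\langle Q(b)\rangle Z(0)$. On half the disc, Cauchy's estimate yields
$$\big|Z(s)/Z(0)-1+\beta s\langle Q(b)\rangle\big|\leq\mathsf p\,|s|^2 .$$
It therefore suffices to compute $\log Z(0)$ and $\log Z(s)$ to inverse polynomial accuracy, for one inverse polynomially small real $s$. Theorem 1.4 applies to both, since $\lambda$ changes by at most $\mathsf p|s|$. $\square$

*Proof of Proposition 1.6.* Let a cubic graph with $v$ vertices be given, and let $w$ be the least number of edges left uncut by a bipartition. There is an $\eta>0$ such that computing $w$ to within $\eta v$ is NP-hard [2].

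Take one mode for each vertex and one for each edge. Set $h=1$ and, in the notation of Example 1.2, $a_{xy}=\sqrt U\,(e_x+e_y-4e_{xy})$ for each edge $xy$. Then $P=1$, $g=\kappa=1$, $u\leq48U$, and
$$H=\frac n2+\sum_xN_x+\sum_{xy}N_{xy}+\frac U2\sum_{xy}(N_x+N_y-4N_{xy}-1)^2 .$$
The square is at least $1$ whenever $N_x$ and $N_y$ have the same parity, so $E\geq n/2+Uw/2$. An optimal bipartition, encoded by $N_x\in\{0,1\}$ and $N_{xy}=0$, gives $E\leq n/2+v+Uw/2$. For a large constant $U$, an approximation of $E$ to within $1$ determines $w$ to within $\eta v$. $\square$

## 5. The high-temperature problem

In this section we prove Theorem 1.7. By scaling we assume $\beta=1$. Set $g_x=\sqrt{U_x}$ and $\eta=10^{-4}$. Then (1.4) implies
$$g_x\leq1,\qquad|\mu_x|\leq g_x,\qquad t_x\leq\eta g_x .$$
Sites with $t_x=0$ decouple, and we discard them. Define $\bar n_x$ by $U_x\bar n_x=g_x+\mu_x+U_x/2$, so that $0\leq g_x\bar n_x\leq5/2$ and
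$$\frac{U_x}2N_x(N_x-1)-\mu_xN_x=g_xN_x+\frac{U_x}2(N_x-\bar n_x)^2-\frac{U_x}2\bar n_x^2 . \tag{5.1}$$

### 5.1. Loop representation

A *loop* $\omega$ consists of $\ell\geq2$ sites $x_1,\dots,x_\ell$, called its visits, a starting time $s_0\in\mathbb R/\mathbb Z$, and holding times $d_1,\dots,d_\ell>0$ whose sum is an integer. Starting at time $s_0$, the loop stays at $x_1$ for a time $d_1$, then at $x_2$ for a time $d_2$, and so on. Its occupation number at $(x,s)$ counts the instants congruent to $s$ modulo $1$ at which it is at $x$.

With $x_{\ell+1}=x_1$, define the complex measure
$$\mathbb L(d\omega)=\frac1\ell\prod_{i=1}^\ell\big(-t_{x_{i+1}x_i}\,e^{-g_{x_i}d_i}\big)\ ds_0\,dd_1\cdots dd_{\ell-1},$$
with counting measure for $\ell$, the sites and the total duration. It is invariant under cyclic relabelling of the visits.

**Lemma 5.1.** *For each site $x$, the restriction of $\ell\,\mathbb L$ to $\{x_1=x\}$ has an explicit density of modulus at most $(2\eta)^\ell$ with respect to a probability measure $\mathbb P_x$ that can be sampled efficiently.*

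*Proof.* Choose $\ell\geq2$ with probability $2^{1-\ell}$, and choose $s_0$ uniformly. For $i<\ell$, choose $x_{i+1}$ with probability $|t_{x_ix_{i+1}}|/t_{x_i}$, and let $d_i$ be exponential with rate $g_{x_i}$. Let $d_\ell$ be its least admissible value plus an integer $\zeta\geq0$, chosen with probability proportional to $e^{-g_{x_\ell}\zeta}$. The density then has modulus at most
$$2^{\ell-1}\,\frac{|t_{x_\ell x_1}|}{1-e^{-g_{x_\ell}}}\prod_{i<\ell}\frac{t_{x_i}}{g_{x_i}}\leq(2\eta)^\ell,$$
where we used $1-e^{-g}\geq g/2$ for $g\leq1$. $\square$

We also need *static loops*, which stay at one site $x$ for an integer time $w\geq1$ and have weight $e^{-g_xw}/w$. Let $\mathbb L'$ be the sum of $\mathbb L$ and these weights. Ginibre's representation [14], applied with the splitting (5.1), reads
$$Z=e^{\sum_xU_x\bar n_x^2/2}\sum_{k\geq0}\frac1{k!}\int\exp\Big(-\sum_x\frac{U_x}2\int_0^1(\varrho_x(s)-\bar n_x)^2ds\Big)\prod_{i=1}^k\mathbb L'(d\omega_i),$$
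where $\varrho_x(s)$ is the total occupation number of $\omega_1,\dots,\omega_k$. One obtains it by expanding in the hopping for each fixed particle number and decomposing the permutations into cycles. The phases of $t$ play no role in this derivation. The series converges absolutely, because $|\mathbb L'|$ is finite and the integrand is at most $1$.

We sum over the static loops. Since $\exp(\sum_{w\geq1}z^w/w)=\sum_{\zeta\geq0}z^\zeta$, the static loops at $x$ with total duration $\zeta$ have total weight $e^{-g_x\zeta}$. Let $\zeta$ have the corresponding geometric law, and set
$$\varphi_x(\varrho)=\frac{\mathbb E\exp\big(-\frac{U_x}2\int_0^1(\zeta+\varrho(s)-\bar n_x)^2ds\big)}{\mathbb E\exp\big(-\frac{U_x}2(\zeta-\bar n_x)^2\big)},\qquad F(\omega_1,\dots,\omega_k)=\prod_x\varphi_x(\varrho_x).$$
Denoting by $Z_0$ the partition function without hopping, we obtain
$$Z=Z_0\,\Xi(1),\qquad\Xi(z)=\sum_{k\geq0}\frac{z^k}{k!}\int F(\omega_1,\dots,\omega_k)\prod_i\mathbb L(d\omega_i). \tag{5.2}$$

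Since $\mathbb E\zeta^2\leq2/g_x^2$ and $\bar n_x\geq0$, we have $U_x\mathbb E(\zeta-\bar n_x)^2\leq2+25/4$. Jensen's inequality, applied to the denominator of $\varphi_x$, gives
$$0\leq\varphi_x\leq e^5,\qquad\varphi_x(0)=1. \tag{5.3}$$
In particular, $\Xi$ is entire.

### 5.2. The connected terms

The coefficient of $z^k$ in $\log\Xi(z)$ is $\frac1{k!}\int F^c\prod_i\mathbb L(d\omega_i)$, where
$$F^c(\omega_1,\dots,\omega_k)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}F\big((\omega_i)_{i\in B}\big)$$
and $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$.

Let $\ell_i$ be the number of visits of $\omega_i$. Let $I_{ij}$ be the number of pairs consisting of a visit of $\omega_i$ and a visit of $\omega_j$ at the same site. Set
$$D=\sum_{T\text{ tree on }\{1,\dots,k\}}\ \prod_{ij\in T}I_{ij}.$$
The next estimate follows the argument of [9, Chapter 9].

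**Lemma 5.2.** *We have $|F^c|\leq2^{k-1}e^{5\sum_i\ell_i}D$.*

*Proof.* Let $\Gamma$ be the graph whose edges are the pairs with $I_{ij}>0$. By (5.3), $F((\omega_i)_{i\in B})$ factorizes over the connected components of the restriction of $\Gamma$ to $B$, and it is at most $e^{5\sum_{i\in B}\ell_i}$.

Group the partitions $\mathcal P$ according to their refinement $\mathcal R$ into these components. The coefficient of $\prod_{B\in\mathcal R}F((\omega_i)_{i\in B})$ is the sum of $(-1)^{p-1}(p-1)!$ over all $p$ and all partitions of the contracted graph $\Gamma/\mathcal R$ into $p$ independent sets. This is the Ursell coefficient of $\Gamma/\mathcal R$. By Penrose's inequality [18], its modulus is at most the number of spanning trees of $\Gamma/\mathcal R$.

Given $\mathcal R$ and such a tree, lift its edges to $\Gamma$, mark them, and add a spanning tree of each block of $\mathcal R$. The result is a spanning tree of $\Gamma$ with marked edges, which determines both $\mathcal R$ and the original tree. There are at most $2^{k-1}D$ such marked trees. $\square$

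### 5.3. Proof of Theorem 1.7

By Lemma 5.2 we may write $F^c=\sum_T\big(\prod_{ij\in T}I_{ij}\big)F^c/D$, with $0/0=0$. By Lemma A.1, the coefficient of $z^k$ in $\log\Xi(z)$ is
$$\sum_{T\in\mathcal T_k}\frac1{k\prod_vc_v!}\int\frac{F^c}D\prod_{vw\in T}I_{vw}\prod_v\mathbb L(d\omega_v). \tag{5.4}$$

Fix $T\in\mathcal T_k$ and generate loops as follows. Choose a site $x$ uniformly and draw the loop of the root from $\mathbb P_x$. For every other vertex, choose uniformly a visit of its parent's loop, say at the site $y$, and draw its loop from $\mathbb P_y$. Let $\chi_v$ be the density from Lemma 5.1, evaluated at $\omega_v$, and set
$$X_T=\frac n{k\,\ell_{\rm root}}\,\frac{F^c}D\,\prod_v\frac{\ell_v^{c_v}}{c_v!}\,\chi_v .$$
By cyclic invariance, summing over the visits of a loop at $y$ and integrating against $\mathbb L$ is the same as integrating against $\ell\,\mathbb L$ on $\{x_1=y\}$. Hence $\mathbb EX_T$ is the term of (5.4) indexed by $T$.

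Using Lemmas 5.1 and 5.2, together with $\ell^c/c!\leq e^\ell$, $\ell_v\geq2$ and $2e^6\eta\leq1/4$, we find
$$|X_T|\leq n\,2^k\prod_v(2e^6\eta)^{\ell_v}\leq n\,8^{-k}.$$
The Taylor series of $\log\Xi$ therefore converges for $|z|<2$, and (5.2) becomes
$$\log Z=\log Z_0+\operatorname{Re}\sum_{k\geq1}\sum_{T\in\mathcal T_k}\mathbb EX_T .$$

It remains to evaluate $X_T$. The integer $D$ is a determinant, by the matrix-tree theorem. The cumulant $F^c$ is obtained from the values of $F$ on the $2^k$ subsets in $O(3^k)$ operations, by the usual recursion over the block containing a given element. The functions $\varrho_x$ are step functions. The numerator and denominator of $\varphi_x$, and the factors of $Z_0$, are series in the single variable $\zeta$. Their tails beyond $\zeta=L/g_x$ are exponentially small in $L$.

Outside an event of exponentially small probability, the numbers of visits and the holding times are polynomially bounded. In that range, $X_T$ is piecewise Lipschitz in the sampled times, with an at most exponentially large constant. It can jump only where a sum $d_1+\dots+d_{\ell-1}$ is an integer. Hence polynomially many digits suffice for $k=O(\log(n/\varepsilon))$, and Lemma A.2 completes the proof. $\square$

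## Appendix A. Summation over trees

A *rooted plane tree* is an unlabelled rooted tree in which the children of every vertex are ordered. The number $|\mathcal T_k|$ of such trees with $k$ vertices is a Catalan number, and is at most $4^{k-1}$.

**Lemma A.1.** *If $\Psi(T)$ depends only on the isomorphism class of the unrooted tree $T$, then*
$$\frac1{k!}\sum_{T\text{ tree on }\{1,\dots,k\}}\Psi(T)=\sum_{T\in\mathcal T_k}\frac{\Psi(T)}{k\prod_vc_v!}.$$

*Proof.* Sum $\Psi(T)/\prod_vc_v!$ over labelled trees equipped with a root and with an order on the children of every vertex. Each labelled tree contributes $k\Psi(T)$. On the other hand, each rooted plane tree occurs $k!$ times. $\square$

**Lemma A.2.** *Let $B\geq1$. Suppose that for each $T\in\mathcal T_k$, $k\geq1$, we are given a random variable $X_T$ with $\|X_T\|_{L^2}\leq B\,8^{-k}$. Then $\sum_k\sum_{T\in\mathcal T_k}\mathbb EX_T$ can be approximated using $O((B/\varepsilon)^4)$ samples of variables $X_T$ with $k\leq\log_2(2B/\varepsilon)$. Errors of size $c(\varepsilon/B)^3$ in $L^2$ are permitted in each sample, where $c>0$ is an absolute constant.*

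*Proof.* The terms with $k>\log_2(2B/\varepsilon)$ contribute at most $\varepsilon/4$. The other trees number $O((B/\varepsilon)^2)$, and we enumerate them. The sum $X$ of one sample for each of them satisfies $\|X\|_{L^2}\leq B/4$. By Chebyshev's inequality, the mean of $\lceil4B^2/\varepsilon^2\rceil$ independent copies of $X$ lies within $\varepsilon/2$ of $\mathbb EX$ with probability at least $15/16$. For small $c$, the errors in the samples change this mean by at most $\varepsilon/4$ with probability at least $15/16$. $\square$
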